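\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\usepackage{geometry}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title[Arbitrary weak solutions to the Hunter-Saxton equation]{Asymptotic behavior of arbitrary weak solutions to the Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of weak solutions to the Hunter-Saxton equation, and to its two-component version, without imposing any admissibility condition. The energy of every weak solution has a limit in $[0,+\infty]$. If the limit is finite, the solution is asymptotic in $L^\infty(\R)$ and $\dot H^1(\R)$ to the kink-wave with that energy. If it is infinite, the amplitude grows faster than that of any kink-wave. Such expansions were known for conservative, dissipative and $\lambda$-dissipative solutions, which are given by explicit formulae. For all solutions that satisfy the local energy inequality we also prove error estimates and, under an integrability condition, identify the second term of the expansion. In the conservative case the $L^\infty$ estimate is two-sided, the second term is explicit, and we obtain the optimal decay rate of the singular part of the energy measure.
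\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the behavior as $t\to+\infty$ of weak solutions to the Hunter-Saxton equation
\begin{equation}\label{eq:HS}
u_t+uu_x=\frac12\int_{-\infty}^x u_y^2(y,t)\di y,\qquad x\in\R,\ t>0,
\end{equation}
which originates in the theory of nematic liquid crystals \cite{HS}. We treat it as the case $\rho\equiv0$ of the two-component system
\begin{equation}\label{eq:2HS}
u_t+uu_x=\frac12F,\qquad \rho_t+(u\rho)_x=0,
\end{equation}
where the energy density $e$, its primitive $F$ and the total energy $E$ are
\[
e:=u_x^2+\rho^2,\qquad F(x,t):=\int_{-\infty}^xe(y,t)\di y,\qquad E(t):=\int_\R e(y,t)\di y.
\]
Smooth solutions satisfy $e_t+(ue)_x=0$, but weak solutions need not. Energy may be lost when a wave breaks, and it may also be created. For this reason one usually adds a selection rule, which leads to conservative solutions \cite{BHR,GLW1}, dissipative solutions \cite{BC,Daf1}, or intermediate classes \cite{GN,GL}. Here we work with all weak solutions.

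\begin{definition}[Weak solutions]\label{def:weak}
A pair $(u,\rho)$ is a weak solution with initial data $(\bar u,\bar\rho):=(u,\rho)(\cdot,0)$ if
\begin{enumerate}[(i)]
\item $u$ is continuous on $\R\times[0,\infty)$, and $B:=\|\bar u\|_{L^\infty}<\infty$;
\item $u_x\in L^\infty_{loc}([0,\infty);L^2(\R))$, and $t\mapsto\rho(\cdot,t)$ is weakly continuous from $[0,\infty)$ to $L^2(\R)$;
\item \eqref{eq:2HS} holds in the sense of distributions on $\R\times(0,\infty)$.
\end{enumerate}
\end{definition}
Since $u$ is continuous, $u_x(\cdot,t)$ belongs to $L^2(\R)$ for every $t\ge0$ and is weakly continuous in $t$. Thus $E(t)$ is defined for every $t$ and is locally bounded. It is not assumed to be bounded, monotone or convergent.

The system is invariant under the scaling $u\mapsto\lambda^{-1}u(\lambda^2x,\lambda t)$, $\rho\mapsto\lambda\rho(\lambda^2x,\lambda t)$. For each $m\geq0$ it has a self-similar solution with $\rho\equiv0$ and energy $m$, the \emph{kink-wave}
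\begin{equation}\label{eq:kink}
K_m(x,t):=\frac t2\,v_m\Big(\frac{4x}{t^2}\Big),\qquad v_m(z):=\min\{z^+,m\}.
\end{equation}
Here and below $z^\pm:=\max\{\pm z,0\}$. Hunter and Saxton \cite{HS} conjectured that kink-waves describe the large time behavior of their strongly admissible solutions; see also \cite[Remark 1.5]{GLW2}. Hunter and Zheng \cite{HZ} proved convergence in $\dot H^1(\R)$ for dissipative solutions when $\bar u_x$ has compact support and bounded variation. Gao, Liu and Wong \cite[Theorem 1.2]{GLW2} established the expansions in $L^\infty(\R)$ and $\dot H^1(\R)$ for all conservative solutions of \eqref{eq:HS}. The most general result we know of is the recent theorem of Gao and Liu \cite[Theorem 1.3]{GL}. It gives the same expansions for the $\lambda$-dissipative solutions of \eqref{eq:2HS}, which lose a fixed fraction $\lambda\in[0,1]$ of the concentrated energy at each wave breaking. The proofs in \cite{GLW2,GL} start from a formula for the solution in terms of its initial data.

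A general weak solution is not determined by its data, so no such formula exists. Our main theorem shows that convergence to a kink-wave is nevertheless a consequence of the equation alone.

\begin{theorem}\label{thm:main1}
Let $(u,\rho)$ be any weak solution in the sense of Definition~\ref{def:weak}.
\begin{enumerate}[(i)]
\item For every $t>0$,
\begin{equation}\label{eq:decay}
\int_\R\big[(u_x^-)^2+\rho^2\big](x,t)\di x\le\int_\R\min\Big\{(\bar u_x^-)^2+\bar\rho^2,\ \frac4{t^2}\Big\}\di x,
\end{equation}
and the right hand side tends to $0$ as $t\to+\infty$.
\item The following limits exist in $[0,+\infty]$ and are equal:
\begin{equation}\label{eq:Einfty}
E_\infty:=\lim_{t\to+\infty}E(t)=\lim_{t\to+\infty}\frac2t\|u(\cdot,t)\|_{L^\infty}.
\end{equation}
\item If $E_\infty<+\infty$ and $K:=K_{E_\infty}$, then as $t\to+\infty$,
\begin{equation}\label{eq:expansion}
u=K+o(t)\ \text{ in }L^\infty(\R),\qquad u_x=K_x+o(1)\ \text{ in }L^2(\R).
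\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Scope of the theorem]
By (ii) and (iii), a weak solution is asymptotic to a kink-wave if and only if its energy stays bounded along some sequence of times tending to $+\infty$. The behavior conjectured in \cite{HS} therefore holds under every admissibility condition that keeps the energy bounded. The form of the equation used in \cite{HS} is covered in Section~\ref{sec:other}. Example~\ref{ex:creation} shows that every value $E_\infty\in[0,+\infty]$ occurs for zero initial data, and that \eqref{eq:expansion} has no general rate.
\end{remark}

\begin{remark}[Conservative solutions]\label{rmk:cons}
A conservative solution in the sense of \cite{GLW2} carries an energy measure $\mu(t)=u_x^2\di x+\mu_s(t)$ of constant mass $\bar\mu(\R)$, whose singular part $\mu_s(t)$ vanishes for a.e.\ $t$. Hence $E_\infty=\bar\mu(\R)$ and $\mu_s(t)(\R)=E_\infty-E(t)$. Theorem~\ref{thm:main1}, applied to $u(x,t)$ and to $-u(x,-t)$, thus contains \cite[Theorem 1.2]{GLW2}. It also contains the expansions in \cite[Theorem 1.3]{GL}, where in addition $E_\infty$ is computed from $\lambda$ and the data.
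\end{remark}

To obtain rates we forbid the creation of energy, but we place no restriction on its loss. We say that a weak solution satisfies the \emph{local energy inequality} with initial energy measure $\bar\mu$, a finite nonnegative measure on $\R$, if
\begin{equation}\label{eq:LEI}
\int_0^\infty\!\!\int_\R(\phi_t+u\phi_x)\,e\di x\di t+\int_\R\phi(\cdot,0)\di\bar\mu\ge0\qquad\text{for all }0\le\phi\in C^1_c(\R\times[0,\infty)).
\end{equation}
We call the solution \emph{conservative} if equality always holds. The solutions of \cite{GLW2} are conservative in this sense, and dissipative and $\lambda$-dissipative solutions satisfy \eqref{eq:LEI}. We measure the errors by
\[
\Lambda(t):=\|(u-K)(\cdot,t)\|_{L^\infty},\qquad H(t):=\|(u_x-K_x)(\cdot,t)\|_{L^2}^2+\|\rho(\cdot,t)\|_{L^2}^2+|E(t)-E_\infty|.
\]
They are controlled by the tails of $\bar\mu$ and by the energy that has yet to be lost, through
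\[
\omega(t):=\inf_{R\ge0}\Big\{\frac{8R}{t^2}+\bar\mu(\{|x|>R\})\Big\},\qquad I(t):=\int_0^t\big(E(s)-E_\infty\big)\di s.
\]
For $0\le\theta<1$, the tail conditions (L1) and (R1) of \cite{GLW2}, both taken with exponent $\theta$, amount to
\begin{equation}\label{eq:tail}
\bar\mu(\{|x|>R^{1+\theta}\})=O(R^{\theta-1})\qquad\text{as }R\to+\infty.\tag{T$_\theta$}
\end{equation}

\begin{theorem}[Error estimates]\label{thm:main2}
Let $(u,\rho)$ be a weak solution satisfying \eqref{eq:LEI}. Then $E_\infty\le\bar\mu(\R)$, and the following statements hold.
\begin{enumerate}[(i)]
\item For every $t>0$ we have $0\le I(t)\le\int_0^t\omega(s)\di s$ and
\begin{equation}\label{eq:errors}
\frac12I(t)-B\le\Lambda(t)\le3B+\frac32I(t)+\frac t2\omega(t),\qquad H(t)\le2\omega(t)+\frac8t\Lambda(t).
\end{equation}
\item Under \eqref{eq:tail}, as $t\to+\infty$,
\[
\Lambda(t)+tH(t)=\begin{cases}O(t^\theta)&\text{if }0<\theta<1,\\ O(\log t)&\text{if }\theta=0,\\ O(1)&\text{if $\theta=0$ and $I$ is bounded.}\end{cases}
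\]
\item If the solution is conservative, then $I\equiv0$ and, for every $t>0$,
\begin{equation}\label{eq:twosided}
\frac t8\omega(t)-2B\le\Lambda(t)\le\frac t2\omega(t)+3B.
\end{equation}
In particular, $\Lambda(t)=O(t^\theta)$ if and only if \eqref{eq:tail} holds.
\end{enumerate}
\end{theorem}

Part (ii) extends the rates of \cite[Theorem 1.6(iii)]{GLW2} to all solutions satisfying \eqref{eq:LEI}, with a logarithmic loss at $\theta=0$. Part (iii) shows that the tail conditions used there are also necessary.

\begin{remark}[The singular part]
For conservative solutions of \eqref{eq:HS} satisfying \eqref{eq:tail}, it was proved in \cite{GLW2} that $\mu_s(t)(\R)=O(t^{(\theta-1)/2})$, and it was conjectured that this can be improved \cite[Remark 3.6]{GLW2}. By Remark~\ref{rmk:cons} and Theorem~\ref{thm:main2},
\[
\mu_s(t)(\R)=O(t^{\theta-1}).
\]
Example~\ref{ex:zigzag} shows that this rate is optimal for every $\theta\in[0,1)$. It also shows that the logarithm in (ii) cannot be removed.
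\end{remark}

The kink-wave retains only one number from the solution. The next term of the expansion retains a whole function.

\begin{theorem}[Second term of the expansion]\label{thm:main3}
Let $(u,\rho)$ be a weak solution satisfying \eqref{eq:LEI}, with $E_\infty>0$ and $I$ bounded. Then there is a bounded continuous function $W$ on $(0,E_\infty)$ such that
\begin{equation}\label{eq:second}
u(x,t)=K(x,t)+W\Big(\frac{4x}{t^2}\Big)+o(1)\qquad\text{as }t\to+\infty,
\end{equation}
uniformly for $4x/t^2$ in compact subsets of $(0,E_\infty)$. If the solution is conservative, then
\begin{equation}\label{eq:W}
W(z)=-\bar u(\xi)\qquad\text{whenever}\qquad\bar\mu((-\infty,\xi))\le z\le\bar\mu((-\infty,\xi]).
\end{equation}
\end{theorem}

The function $I$ is bounded for every conservative solution, whatever the tails of $\bar\mu$. It is also bounded whenever $\bar u_x^-,\bar\rho\in L^1(\R)$; see Remark~\ref{rmk:L1}. At the single value $z=\frac12\bar\mu(\R)$, formula \eqref{eq:W} corresponds to the pointwise limit found in \cite[Theorem 1.9]{GLW2} for the symmetric form of the equation.

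Our starting point is the method of nonunique characteristics, developed by Dafermos \cite{Daf1,Daf2} and by Cie\'slak and Jamr\'oz \cite{CJ} to study uniqueness and maximal dissipation for \eqref{eq:HS}; see also \cite{Jam}. For $\rho\equiv0$, those works contain the equation of motion of a characteristic, a Riccati inequality for pairs of characteristics, and the monotonicity of $\int(u_x^+)^2\di x$. We prove the versions that we need for the system. The new ingredients are the decay estimate \eqref{eq:decay}, the passage from monotonicity to the asymptotic profile, and a selection of characteristics adapted to \eqref{eq:LEI}, which takes the place of an explicit formula.

Theorem~\ref{thm:main1} is proved in Section~\ref{sec:expansion}, and Theorems~\ref{thm:main2} and~\ref{thm:main3} in Section~\ref{sec:error}. Section~\ref{sec:other} deals with the other choices of antiderivative in \eqref{eq:2HS}. The examples are collected in Appendix~\ref{app}.

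\section{Asymptotic expansions in $L^\infty(\R)$ and $\dot H^1(\R)$}\label{sec:expansion}
Throughout this section $(u,\rho)$ is an arbitrary weak solution. We write
\[
n:=(u_x^-)^2+\rho^2,\qquad N(t):=\int_\R n(x,t)\di x,\qquad P(t):=\int_\R(u_x^+)^2(x,t)\di x,
\]
so that $E=P+N$.

\subsection{Preliminaries}
A \emph{characteristic} is a $C^1$ solution of $\dot\gamma(t)=u(\gamma(t),t)$, defined on $[0,\infty)$ unless stated otherwise. The function $u$ is continuous and $|u(x,t)|\le|u(0,t)|+\sqrt{E(t)|x|}$. By Peano's theorem and Gronwall's inequality, at least one characteristic passes through each point, and a characteristic on a compact interval extends to $[0,\infty)$. By the Arzel\`a-Ascoli theorem, a sequence of characteristics meeting a fixed bounded subset of $\R\times[0,\infty)$ has a subsequence converging locally uniformly to a characteristic.

Two characteristics have the same slope wherever they meet, so their maximum and minimum are characteristics. This has the following consequence.
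\begin{enumerate}
\item[(O)] Let $\gamma\le\tilde\gamma$ be characteristics and let $\gamma(s)=x_0<\dots<x_k=\tilde\gamma(s)$. Then there are characteristics $\gamma=\gamma_0\le\dots\le\gamma_k=\tilde\gamma$ with $\gamma_i(s)=x_i$.
\end{enumerate}
Indeed, for $0<i<k$ take any characteristic $\beta_i$ through $(x_i,s)$ and put $\gamma_i:=\min\{\tilde\gamma,\max\{\gamma_{i-1},\beta_i\}\}$.

Fix $0\le\psi\in C_c^\infty((0,1))$ with $\int\psi=1$. For $h>0$, set $\psi_h(y):=h^{-1}\psi(y/h)$ and $\Psi_h(y):=\int_{-\infty}^y\psi_h$. For $\rho\equiv0$, the next lemma is \cite[Lemma 3.1]{Daf1}.

\begin{lemma}\label{lem:char}
If $\gamma$ is a characteristic, then $\dot\gamma$ is locally Lipschitz and
\begin{equation}\label{eq:newton}
\ddot\gamma(t)=\frac12F(\gamma(t),t)\qquad\text{for a.e. }t>0.
\end{equation}
If $\gamma\le\tilde\gamma$ are characteristics, then $\int_{\gamma(t)}^{\tilde\gamma(t)}\rho(x,t)\di x$ does not depend on $t\geq0$.
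\end{lemma}
\begin{proof}
The weak form of \eqref{eq:2HS} extends to $C^1_c$ test functions. Hence, as distributions in $t$,
\begin{align*}
\frac{\di}{\di t}\int u\,\psi_h(x-\gamma)\di x&=\int\Big[\frac12F-(u-\dot\gamma)u_x\Big]\psi_h(x-\gamma)\di x,\\
\frac{\di}{\di t}\int\rho\,[\Psi_h(x-\gamma)-\Psi_h(x-\tilde\gamma)]\di x&=\int\rho\,\big[(u-\dot\gamma)\psi_h(x-\gamma)-(u-\dot{\tilde\gamma})\psi_h(x-\tilde\gamma)\big]\di x.
\end{align*}
Let $f$ be $u_x$ or $\rho$. Since $u-\dot\gamma=\int_\gamma^xu_y\di y$, the Cauchy-Schwarz inequality gives
\[
\Big|\int(u-\dot\gamma)f\,\psi_h(x-\gamma)\di x\Big|\le\frac{\|\psi\|_{L^\infty}}h\int_\gamma^{\gamma+h}|u_x|\di x\int_\gamma^{\gamma+h}|f|\di x\le\|\psi\|_{L^\infty}\int_\gamma^{\gamma+h}e\di x.
\]
The last integral is at most $E(t)$, and it tends to $0$ as $h\to0$ for each $t$. The same holds for $\tilde\gamma$. By dominated convergence, $\ddot\gamma=\frac12F(\gamma,t)$ and $\frac{\di}{\di t}\int_\gamma^{\tilde\gamma}\rho\di x=0$ as distributions. The lemma follows, because $\dot\gamma$ and $\int_\gamma^{\tilde\gamma}\rho\di x$ are continuous on $[0,\infty)$.
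\end{proof}

\subsection{Monotone quantities}
We first study a single pair of characteristics. They are allowed to merge and to separate again.

\begin{lemma}\label{lem:pair}
Let $\gamma\le\tilde\gamma$ be characteristics, $L:=\tilde\gamma-\gamma$ and $M:=\int_\gamma^{\tilde\gamma}\rho\di x$. Define
\[
p:=\frac{(\dot L^+)^2}{L},\qquad q:=\frac{(\dot L^-)^2+M^2}{L},
\]
with $p=q=0$ where $L=0$. Then $L$ and $\sqrt L$ are convex, $p$ is nondecreasing, $q$ is nonincreasing, and
\begin{equation}\label{eq:q}
q(t)\le\frac{4L(0)}{t^2}\qquad\text{for all }t>0.
\end{equation}
\end{lemma}
The convexity of $\sqrt L$ is a reformulation of the Riccati inequality for $\dot L/L$ used in \cite{Daf2,CJ}. It is a weak counterpart of the square root transformation of Lenells \cite{Len}.
\begin{proof}
We have $\dot L=\int_\gamma^{\tilde\gamma}u_x\di x$ for all $t$, and $2\ddot L=\int_\gamma^{\tilde\gamma}e\di x$ a.e.\ by \eqref{eq:newton}. So $L$ is convex, and by the Cauchy-Schwarz inequality
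\begin{equation}\label{eq:CS}
\dot L^2+M^2\le LE\quad\text{for all }t,\qquad\dot L^2+M^2\le2L\ddot L\quad\text{for a.e. }t.
\end{equation}
For $\epsilon>0$, the second derivative of $\sqrt{L+\epsilon}$ is $\frac14(L+\epsilon)^{-3/2}[2(L+\epsilon)\ddot L-\dot L^2]\ge0$. Letting $\epsilon\to0$ shows that $\sqrt L$ is convex. If $p(s)>0$, then $L$ and $\dot L$ are positive on $[s,\infty)$, and $\sqrt p=2\frac{\di}{\di t}\sqrt L$ is nondecreasing there. Hence $p$ is nondecreasing.

For the statements on $q$, it suffices to fix $t>0$ with $q(t)>0$, and to prove that $q$ is nonincreasing on $[0,t]$ and that \eqref{eq:q} holds. If $M\ne0$, then $L$ never vanishes, by \eqref{eq:CS}. If $M=0$, then $\dot L(t)<0$, so $L\ge L(t)>0$ on $[0,t]$. In both cases $\sigma:=(\dot L^2+M^2)/L$ is Lipschitz on $[0,t]$, and a.e.
\[
\dot\sigma=\frac{\dot L}L\,(2\ddot L-\sigma),\qquad 2\ddot L-\sigma\ge0.
\]
Let $\tau$ be a minimum point of $L$ on $[0,t]$. On $[0,\tau)$ we have $\dot L\le0$, so $q=\sigma$ is nonincreasing. On $(\tau,t]$ we have $\dot L\ge0$, so $\sigma$ is nondecreasing and $q=M^2/L$ is nonincreasing. By continuity, $q$ is nonincreasing on $[0,t]$.

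Moreover, $2\ddot L\ge\sigma\ge\sigma(\tau)$ a.e.\ on $[0,t]$, and $\dot L(\tau)(s-\tau)\ge0$ for $s\in[0,t]$. Taylor's formula gives
\[
L(s)\ge L(\tau)+\frac14\sigma(\tau)(s-\tau)^2,\qquad0\le s\le t.
\]
If $\tau=t$, then $L(0)\ge\frac{t^2}4\sigma(t)\ge\frac{t^2}4q(t)$. If $\tau<t$, then $q(t)=M^2/L(t)$, and the Cauchy-Schwarz inequality in $\R^2$ yields
\[
L(0)L(t)\ge\Big(L(\tau)+\frac{\tau^2}4\sigma(\tau)\Big)\Big(\frac{(t-\tau)^2}4\sigma(\tau)+L(\tau)\Big)\ge\frac{t^2}4L(\tau)\sigma(\tau)\ge\frac{t^2}4M^2.
\]
This proves \eqref{eq:q} in both cases.
\end{proof}

We now sum over many pairs. For a characteristic $\gamma$, let $P_\gamma(t):=\int_{-\infty}^{\gamma(t)}(u_x^+)^2(x,t)\di x$. For $\rho\equiv0$, the first assertion below is due to Cie\'slak and Jamr\'oz \cite{CJ}.

\begin{proposition}\label{prop:mono}
For every characteristic $\gamma$, the functions $P_\gamma$ and $P-P_\gamma$ are nondecreasing. The function $N$ is nonincreasing and satisfies \eqref{eq:decay}.
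\end{proposition}
\begin{proof}
Let $\gamma\le\tilde\gamma$ be characteristics, $J(t):=[\gamma(t),\tilde\gamma(t)]$, and $0\le s<t$. We claim that
\begin{align}
\int_{J(s)}(u_x^+)^2(x,s)\di x&\le\int_{J(t)}(u_x^+)^2(x,t)\di x,\label{eq:Ploc}\\
\int_{J(t)}n(x,t)\di x&\le\min\Big\{\int_{J(s)}n(x,s)\di x,\ \frac{4|J(0)|}{t^2}\Big\}.\label{eq:Nloc}
\end{align}
In each inequality we may assume that the interval on the left has positive length. For a partition of an interval, let $\Pi$ be the operator that replaces a function by its mean on each cell. As the mesh tends to $0$, $\Pi$ converges strongly to the identity in $L^1$ and in $L^2$.

Partition $J(s)$, apply (O), and let $p_i,q_i$ be the quantities of Lemma~\ref{lem:pair} for the pair $\gamma_{i-1}\le\gamma_i$. By that lemma and the Cauchy-Schwarz inequality,
\[
\int_{J(s)}\big((\Pi u_x)^+\big)^2(x,s)\di x=\sum_ip_i(s)\le\sum_ip_i(t)\le\int_{J(t)}(u_x^+)^2(x,t)\di x.
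\]
Refining the partition gives \eqref{eq:Ploc}. If we partition $J(t)$ instead, we obtain
\[
\int_{J(t)}\Big[\big((\Pi u_x)^-\big)^2+(\Pi\rho)^2\Big](x,t)\di x=\sum_iq_i(t)\le\sum_iq_i(s)\le\int_{J(s)}n(x,s)\di x,
\]
and also $\sum_iq_i(t)\le4|J(0)|/t^2$ by \eqref{eq:q}. Refining gives \eqref{eq:Nloc}.

In \eqref{eq:Ploc}, keep one characteristic fixed and send the position of the other at time $s$ to $-\infty$ or $+\infty$. This shows that $P_\gamma$ and $P-P_\gamma$ are nondecreasing. Next choose $\gamma\le\tilde\gamma$ with $J(t)=[-R,R]$. Then \eqref{eq:Nloc} gives $\int_{-R}^Rn(x,t)\di x\le N(s)$ for every $R$, so $N$ is nonincreasing. If $|J(0)|=0$, this integral vanishes by \eqref{eq:Nloc}. Otherwise partition $J(0)$, apply (O), and use \eqref{eq:Nloc} with $s=0$ for each consecutive pair. Summing, we find
\[
\int_{-R}^Rn(x,t)\di x\le\int_{J(0)}\min\Big\{\Pi n(\cdot,0),\frac4{t^2}\Big\}\di x.
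\]
Refining the partition and then letting $R\to+\infty$ proves \eqref{eq:decay}.
\end{proof}

\subsection{Asymptotic behavior of weak solutions}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Part (i) follows from Proposition~\ref{prop:mono} and dominated convergence.

\noindent\textbf{Proof of (ii).} Since $P$ is nondecreasing and $N\to0$, the energy $E=P+N$ converges to $E_\infty=\sup P$. Every point $(x,t)$ lies on a characteristic $\gamma$, and by \eqref{eq:newton},
\[
u(x,t)=\bar u(\gamma(0))+\frac12\int_0^tF(\gamma(s),s)\di s.
\]
Hence
\begin{equation}\label{eq:range}
-B\le u(x,t)\le B+\frac12\int_0^tE(s)\di s.
\end{equation}
In particular, $u$ is bounded on $\R\times[0,t]$. So if $x\to+\infty$ with $t$ fixed, then $\gamma(s)\to+\infty$ and $F(\gamma(s),s)\to E(s)$ for each $s\le t$. Therefore
\begin{equation}\label{eq:sup}
\Big|\,\|u(\cdot,t)\|_{L^\infty}-\frac12\int_0^tE(s)\di s\Big|\le B,
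\end{equation}
which implies \eqref{eq:Einfty}.

\noindent\textbf{Proof of (iii) in $\dot H^1(\R)$.} Let $E_\infty<+\infty$, and set
\[
v:=v_{E_\infty},\qquad V(z,t):=\frac2t\,u\Big(\frac{t^2}4z,t\Big).
\]
We have $\|V_z\|_{L^2}^2=\|u_x\|^2_{L^2}\le E_\infty+N(0)$. So the functions $V(\cdot,t)$ are H\"older continuous with exponent $\frac12$, with a constant independent of $t$.

For every characteristic $\gamma$ we have $0\le F(\gamma(t),t)-P_\gamma(t)\le N(t)$. By Proposition~\ref{prop:mono}, the limit
\begin{equation}\label{eq:a}
a_\gamma:=\lim_{t\to+\infty}F(\gamma(t),t)=\lim_{t\to+\infty}P_\gamma(t)\in[0,E_\infty]
\end{equation}
exists, and
\[
P_\gamma(s)\le a_\gamma\le P_\gamma(s)+E_\infty-P(s)\qquad\text{for all }s\ge0.
\]
Choose first $s$ large, and then $\gamma$ with $\gamma(s)$ close to $-\infty$ or to $+\infty$. This shows that
\begin{equation}\label{eq:infsup}
\inf_\gamma a_\gamma=0,\qquad\sup_\gamma a_\gamma=E_\infty.
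\end{equation}
Integrating \eqref{eq:newton} and using \eqref{eq:a}, we get $4\gamma(t)/t^2\to a_\gamma$ and $V(4\gamma(t)/t^2,t)=2\dot\gamma(t)/t\to a_\gamma$. By equicontinuity, $V(a_\gamma,t)\to a_\gamma$. By equicontinuity again and \eqref{eq:infsup},
\begin{equation}\label{eq:ends}
V(0,t)\to0,\qquad V(E_\infty,t)\to E_\infty.
\end{equation}
Since $v'$ is the indicator function of $(0,E_\infty)$ and $\|u_x-K_x\|_{L^2}=\|V_z-v'\|_{L^2}$, expanding the square gives
\begin{equation}\label{eq:identity}
\|u_x-K_x\|_{L^2}^2+\|\rho\|_{L^2}^2=E(t)-E_\infty+2\big[E_\infty-V(E_\infty,t)\big]+2V(0,t).
\end{equation}
The right hand side tends to $0$ by (ii) and \eqref{eq:ends}.

\noindent\textbf{Proof of (iii) in $L^\infty(\R)$.} We must show that $V(\cdot,t)\to v$ uniformly. On $[0,E_\infty]$ this follows from $V(0,t)\to0$ and $\|V_z-v'\|_{L^2}\to0$. For $x<x'$, take ordered characteristics through $(x,t)$ and $(x',t)$. Their distance $L$ is convex, so
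\[
u(x',t)-u(x,t)=\dot L(t)\ge\dot L(0)\ge-2B.
\]
Together with \eqref{eq:range}, this yields
\begin{align*}
-\frac{2B}t&\le V(z,t)\le V(0,t)+\frac{4B}t&&\text{for }z\le0,\\
V(E_\infty,t)-\frac{4B}t&\le V(z,t)\le\frac1t\int_0^tE(s)\di s+\frac{2B}t&&\text{for }z\ge E_\infty.
\end{align*}
By (ii) and \eqref{eq:ends}, the bounds in the first line tend to $0$, and those in the second tend to $E_\infty$.
\end{proof}

\section{Optimal error estimates and the second term of the expansion}\label{sec:error}
In this section $(u,\rho)$ is a weak solution satisfying \eqref{eq:LEI}. Let $\T$ be the set of $t>0$ at which $E$ is continuous. Its complement is countable, since $P$ and $N$ are monotone. At a time in $\T$, the map $t\mapsto(u_x,\rho)(\cdot,t)$ is weakly continuous and has continuous norm, so it is strongly continuous in $L^2$. Hence $t\mapsto e(\cdot,t)\in L^1(\R)$ is continuous at each point of $\T$, and $F$ is continuous at each point of $\R\times\T$.

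By \eqref{eq:range}, $u$ is bounded on bounded time intervals. Using cutoffs in $x$ and $t$ in \eqref{eq:LEI}, we therefore obtain
\begin{equation}\label{eq:integrated}
\int_\R(e\phi)(x,t)\di x\le\int_\R(e\phi)(x,s)\di x+\int_s^t\!\!\int_\R(\phi_t+u\phi_x)\,e\di x\di t'
\end{equation}
for $s<t$ in $\T$ and all bounded $0\le\phi\in C^1(\R\times[s,t])$ with bounded derivatives. The same holds for $s=0$ if the first term on the right is replaced by $\int\phi(\cdot,0)\di\bar\mu$. For conservative solutions these are equalities.

Taking $\phi\equiv1$ shows that $E$ is nonincreasing and at most $\bar\mu(\R)$ on $\T$. Thus
\begin{equation}\label{eq:D}
E_\infty\le\bar\mu(\R),\qquad D(t):=E(t)-E_\infty\ge0\quad\text{for }t\in\T,
\end{equation}
with equalities in the conservative case. Next take $s=0$ and let $t\to0$. By weak lower semicontinuity,
\begin{equation}\label{eq:trace}
\int_\R e(x,0)\phi(x)\di x\le\limsup_{\T\ni t\to0}\int_\R e(x,t)\phi(x)\di x\le\int_\R\phi\di\bar\mu\qquad\text{for }0\le\phi\in C_b^1(\R).
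\end{equation}
In particular $e(x,0)\di x\le\bar\mu$. Splitting the right hand side of \eqref{eq:decay} at $|x|=R$, and recalling that $P\le E_\infty$, we find
\begin{equation}\label{eq:Domega}
D(t)\le N(t)\le\omega(t)\qquad\text{for all }t>0.
\end{equation}

Characteristics may branch, and energy may then pass from one side of a characteristic to the other. We call a characteristic $\gamma$ \emph{admissible} if the energies on its two sides,
\[
F(\gamma(t),t)\qquad\text{and}\qquad E(t)-F(\gamma(t),t),
\]
are both nonincreasing on $\T$. Since $F(\cdot,t)$ is continuous, a locally uniform limit of admissible characteristics is admissible.

\begin{lemma}\label{lem:selection}
Every point $(x_0,t_0)$ with $t_0>0$ lies on an admissible characteristic.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Fix $s<t$ in $\T$, and prescribe a position at one of these two times. Let $\Gamma$ be the set of characteristics on $[s,t]$ that take this position. For any curve $\gamma$, let $\Delta(\gamma):=F(\gamma(t),t)-F(\gamma(s),s)$. We claim that some $\gamma\in\Gamma$ satisfies
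\begin{equation}\label{eq:onestep}
E(t)-E(s)\le\Delta(\gamma)\le0.
\end{equation}
For $\epsilon>0$, let $\gamma^\epsilon$ solve $\dot\gamma^\epsilon=u(\gamma^\epsilon,\cdot)-\epsilon$ on $[s,t]$ with the prescribed position. The function $\phi:=1-\Psi_h(x-\gamma^\epsilon)$ satisfies
\[
\phi_t+u\phi_x=-\psi_h(x-\gamma^\epsilon)\,\big[u(x,\cdot)-u(\gamma^\epsilon,\cdot)+\epsilon\big]\le0
\]
for small $h$, because $u$ is uniformly continuous on compact sets. Using \eqref{eq:integrated} and letting $h\to0$, we get $\Delta(\gamma^\epsilon)\le0$. Along a sequence $\epsilon\to0$, the curves $\gamma^\epsilon$ converge uniformly to some $\gamma_-\in\Gamma$ with $\Delta(\gamma_-)\le0$. The same argument with $\dot\gamma^\epsilon=u(\gamma^\epsilon,\cdot)+\epsilon$ and $\phi:=\Psi_h(x-\gamma^\epsilon)$ gives $\gamma_+\in\Gamma$ with $\Delta(\gamma_+)\ge E(t)-E(s)$.

Every point between the free endpoints of $\gamma_-$ and $\gamma_+$ is the free endpoint of an element of $\Gamma$. To see this, take any characteristic through that point and truncate it between $\min\{\gamma_-,\gamma_+\}$ and $\max\{\gamma_-,\gamma_+\}$. Since $\Delta$ is a continuous function of the free endpoint, it takes on $\Gamma$ all values between $\Delta(\gamma_-)$ and $\Delta(\gamma_+)$. As $E(t)-E(s)\le0$, one of these values satisfies \eqref{eq:onestep}.

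\textbf{Step 2.} Suppose that $t_0\in\T$. Choose finite sets $\{t_0\}\subset S_1\subset S_2\subset\dots\subset\T$ whose union is dense in $(0,\infty)$. Starting from $(x_0,t_0)$, apply Step 1 forwards and backwards between consecutive times of $S_k$. Join the pieces and extend the result to $[0,\infty)$. This gives a characteristic $\gamma_k$ through $(x_0,t_0)$ along which $F$ and $E-F$ are nonincreasing on $S_k$. A subsequential limit has this property on $\bigcup_kS_k$. It then has it on $\T$, by the continuity of $E$ and $F$ at those times.

If $t_0\notin\T$, take a subsequential limit of admissible characteristics through $(x_0,t_k)$, where $\T\ni t_k\to t_0$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $\gamma$ be admissible, $\xi:=\gamma(0)$, $a:=a_\gamma$ as in \eqref{eq:a}, and $g(s):=F(\gamma(s),s)-a$. Then $0\le g\le D$ on $\T$, and
\begin{gather}
\dot\gamma(t)=\bar u(\xi)+\frac t2a+\frac12\int_0^tg(s)\di s,\qquad\gamma(t)=\xi+t\bar u(\xi)+\frac{t^2}4a+\frac12\int_0^t(t-s)g(s)\di s,\label{eq:formula}\\
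a\le\bar\mu((-\infty,\xi]),\qquad E_\infty-a\le\bar\mu([\xi,+\infty)).\label{eq:sides}
\end{gather}
If the solution is conservative, then $g=0$ on $\T$ and
\begin{equation}\label{eq:quantile}
\bar\mu((-\infty,\xi))\le a\le\bar\mu((-\infty,\xi]).
\end{equation}
\end{lemma}
\begin{proof}
A nonincreasing function dominates its limit. So for $s\in\T$,
\[
a\le F(\gamma(s),s),\qquad E_\infty-a\le E(s)-F(\gamma(s),s).
\]
This says that $0\le g\le D$. Now let $s\to0$, and use \eqref{eq:trace} with functions $\phi$ that equal $1$ in a neighborhood of $(-\infty,\xi]$, respectively of $[\xi,+\infty)$. This gives \eqref{eq:sides}. The identities \eqref{eq:formula} follow from \eqref{eq:newton}. In the conservative case $D=0$ on $\T$ and $E_\infty=\bar\mu(\R)$, which gives the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(i) The bounds on $E_\infty$ and $I$ follow from \eqref{eq:D} and \eqref{eq:Domega}. Since $\|K(\cdot,t)\|_{L^\infty}=\frac t2E_\infty$, the lower bound on $\Lambda$ follows from \eqref{eq:sup}.

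For the upper bound, take an admissible characteristic through $(x,t)$. By Lemma~\ref{lem:formula},
\[
\Big|u(x,t)-\frac t2a\Big|\le B+\frac12I(t),\qquad\Big|x-\xi-\frac{t^2}4a\Big|\le t\Big(B+\frac12I(t)\Big).
\]
The function $K(\cdot,t)$ has Lipschitz constant at most $2/t$, so
\[
|u(x,t)-K(x,t)|\le3B+\frac32I(t)+\frac t2\,d,\qquad d:=\Big|v\Big(a+\frac{4\xi}{t^2}\Big)-a\Big|.
\]
Fix $R\ge0$ and recall that $v(a)=a$. If $|\xi|\le R$, then $d\le4R/t^2$. If $\xi<-R$, then $d\le a\le\bar\mu((-\infty,-R))$ by \eqref{eq:sides}. If $\xi>R$, then $d\le E_\infty-a\le\bar\mu((R,+\infty))$. Hence $d\le\omega(t)$, as required.

Finally, $\|V(\cdot,t)-v\|_{L^\infty}=\frac2t\Lambda(t)$. So \eqref{eq:identity} and \eqref{eq:Domega} give
\[
H(t)\le D(t)+|D(t)|+\frac8t\Lambda(t)\le2\omega(t)+\frac8t\Lambda(t).
\]

(ii) The choice $R=0$ gives $\omega\le\bar\mu(\R)$. Under \eqref{eq:tail}, the choice $R=t^{1+\theta}$ gives $\omega(t)=O(t^{\theta-1})$. Thus $I(t)=O(t^\theta)$ if $\theta>0$, and $I(t)=O(\log t)$ if $\theta=0$. Now apply \eqref{eq:errors}.

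(iii) By \eqref{eq:D} we have $I\equiv0$, so the upper bound in \eqref{eq:twosided} follows from (i). For the lower bound, set
\[
\delta:=\frac2t\big(\Lambda(t)+B\big),\qquad R:=tB+\frac{t^2}4\delta.
\]
Take an admissible characteristic through $(0,t)$, where $K=0$. Since $g=0$ a.e., the first identity in \eqref{eq:formula} gives $a\le\delta$, and the second then gives $\xi\ge-R$. By \eqref{eq:quantile}, $\bar\mu((-\infty,-R))\le\delta$. For an admissible characteristic through $(\frac{t^2}4E_\infty,t)$, we find in the same way that $E_\infty-a\le\delta$, that $\xi\le R$, and that $\bar\mu((R,+\infty))\le\delta$. Therefore
\[
\omega(t)\le\frac{8R}{t^2}+2\delta=\frac{8\Lambda(t)+16B}t,
\]
which is the lower bound.

By (ii), \eqref{eq:tail} implies $\Lambda(t)=O(t^\theta)$. Conversely, if $\Lambda(t)=O(t^\theta)$, then $\omega(t)<Ct^{\theta-1}$ for some $C$ and all large $t$. Hence some $R\le Ct^{1+\theta}$ satisfies $\bar\mu(\{|x|>R\})\le Ct^{\theta-1}$. So $\bar\mu(\{|x|>Ct^{1+\theta}\})\le Ct^{\theta-1}$ for all large $t$, and \eqref{eq:tail} follows.
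\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By assumption $D$ is integrable on $(0,\infty)$. For an admissible $\gamma$, in the notation of Lemma~\ref{lem:formula}, define
\[
b_\gamma:=\bar u(\xi)+\frac12\int_0^\infty g(s)\di s,\qquad\text{so that}\qquad|b_\gamma|\le B+\frac12\sup I.
\]
By \eqref{eq:formula}, $\dot\gamma(t)-\frac t2a_\gamma\to b_\gamma$, and
\[
\dot\gamma(t)-\frac{2\gamma(t)}t+b_\gamma=-\frac{2\xi}t+\frac1t\int_0^tsg(s)\di s+\frac12\int_t^\infty g(s)\di s.
\]
Hence
\begin{equation}\label{eq:remainder}
\Big|u(\gamma(t),t)-\frac{2\gamma(t)}t+b_\gamma\Big|\le\frac{2|\xi|}t+\int_0^\infty\min\Big\{\frac st,1\Big\}D(s)\di s.
\end{equation}
The last integral does not depend on $\gamma$, and it tends to $0$ as $t\to+\infty$. We need two further facts.

First, $b_\gamma$ is determined by $a_\gamma$. Let $\gamma$ and $\beta$ be admissible with $a_\gamma=a_\beta$. Applying Lemma~\ref{lem:pair} to their minimum and maximum, we see that $\sqrt{|\gamma-\beta|}$ is convex. It is also $o(t)$, so it is nonincreasing. Since $(\gamma-\beta)/t\to b_\gamma-b_\beta$, we conclude that $b_\gamma=b_\beta$.

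Second, if admissible characteristics $\gamma_k$ converge locally uniformly to $\gamma$, then $a_{\gamma_k}\to a_\gamma$ and $b_{\gamma_k}\to b_\gamma$. Indeed, Lemma~\ref{lem:formula} gives $\limsup_k|a_{\gamma_k}-a_\gamma|\le D(s)$ for every $s\in\T$, and $D(s)\to0$ as $s\to+\infty$. The convergence of $b_{\gamma_k}$ then follows by dominated convergence.

Now let $z_k\to z\in(0,E_\infty)$ and $t_k\to+\infty$. Let $\gamma_k$ be an admissible characteristic through $(\frac14t_k^2z_k,t_k)$, and put $\xi_k:=\gamma_k(0)$. By \eqref{eq:formula},
\[
z_k=a_{\gamma_k}+\frac{4\xi_k}{t_k^2}+O\Big(\frac1{t_k}\Big).
\]
If $\xi_k\to-\infty$ along a subsequence, then $a_{\gamma_k}\to0$ along it by \eqref{eq:sides}, and so $z\le0$. Likewise, $\xi_k\to+\infty$ along a subsequence would force $z\ge E_\infty$. Hence $(\xi_k)$ is bounded and $a_{\gamma_k}\to z$. Every subsequence of $(\gamma_k)$ therefore has a further subsequence converging to an admissible $\gamma$ with $a_\gamma=z$. By the first fact, $W(z):=-b_\gamma$ is well defined, and $W$ is bounded. By the second fact and \eqref{eq:remainder},
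\begin{equation}\label{eq:contconv}
u\Big(\frac{t_k^2}4z_k,t_k\Big)-\frac{t_k}2z_k\to W(z).
\end{equation}
Constant sequences $z_k$ give pointwise convergence. Given any $z_k\to z$, we can thus choose $t_k\to+\infty$ so that the left hand side of \eqref{eq:contconv} is within $1/k$ of $W(z_k)$. This shows that $W$ is continuous. Since \eqref{eq:contconv} holds for arbitrary sequences, the convergence is uniform on compact sets. As $K(\frac{t^2}4z,t)=\frac t2z$ for $0<z<E_\infty$, this is \eqref{eq:second}.

If the solution is conservative, then $W(z)=-\bar u(\xi)$ for a point $\xi$ satisfying \eqref{eq:quantile} with $a=z$. If $\xi<\xi'$ are two such points, then $\int_\xi^{\xi'}\bar u_x^2\di x\le\bar\mu((\xi,\xi'))=0$, so $\bar u(\xi)=\bar u(\xi')$. This proves \eqref{eq:W}.
\end{proof}

\begin{remark}\label{rmk:L1}
For $c\ge0$ we have $\int_0^\infty\min\{c^2,4/t^2\}\di t=4c$. By \eqref{eq:Domega} and \eqref{eq:decay}, every weak solution satisfying \eqref{eq:LEI} obeys
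\[
\sup_{t>0}I(t)\le4\int_\R\sqrt{(\bar u_x^-)^2+\bar\rho^2}\di x.
\]
In particular, if $\bar\mu$ has compact support, then $I$ is bounded and $\Lambda(t)+tH(t)=O(1)$, however the energy is lost.
\end{remark}

\section{Asymptotic behavior for other forms of the equation}\label{sec:other}
For $\kappa\in\R$, consider the system
\begin{equation}\label{eq:kappa}
u_t+uu_x=\frac12\Big[(1-\kappa)\int_{-\infty}^x-\kappa\int_x^{+\infty}\Big](u_y^2+\rho^2)\di y,\qquad\rho_t+(u\rho)_x=0,
\end{equation}
with weak solutions defined as in Definition~\ref{def:weak}. The choice $\kappa=1$ is that of \cite{HS}, the choice $\kappa=\frac12$ is that of \cite{BC,BHR}, and general $\kappa$ is allowed in \cite{GL}.

\begin{theorem}\label{thm:kappa}
For every weak solution of \eqref{eq:kappa}, the estimate \eqref{eq:decay} holds, and $E_\infty:=\lim_{t\to+\infty}E(t)$ exists in $[0,+\infty]$. If $E_\infty<+\infty$, then \eqref{eq:expansion} holds with $K$ replaced by
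\[
\frac t2\Big[v_{E_\infty}\Big(\frac{4x}{t^2}+\kappa E_\infty\Big)-\kappa E_\infty\Big].
\]
\end{theorem}
\begin{proof}
Let $c(t):=\frac\kappa2\int_0^t(t-s)E(s)\di s$. The pair
\[
\hat u(x,t):=u(x-c(t),t)+\dot c(t),\qquad\hat\rho(x,t):=\rho(x-c(t),t)
\]
is a weak solution of \eqref{eq:2HS} with the same initial data and the same functions $E$ and $N$. Theorem~\ref{thm:main1} gives the first two assertions. The rescaled profiles of $u$ and $\hat u$ are related by
\[
V(z,t)=\hat V\Big(z+\frac{4c(t)}{t^2},t\Big)-\frac{2\dot c(t)}t.
\]
If $E_\infty<+\infty$, both $4c(t)/t^2$ and $2\dot c(t)/t$ tend to $\kappa E_\infty$. The conclusion follows from Theorem~\ref{thm:main1}(iii), the Lipschitz continuity of $v_{E_\infty}$, and the continuity of translations in $L^2(\R)$.
\end{proof}

For $\kappa=1$, this kink-wave equals $-\frac t2E_\infty$ for $x\le-\frac{t^2}4E_\infty$, equals $2x/t$ for $-\frac{t^2}4E_\infty\le x\le0$, and vanishes for $x\ge0$. It is the profile predicted in \cite{HS}.

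\appendix
\section{Explicit examples}\label{app}
In both examples $\rho\equiv0$.

\begin{example}[Creation of energy]\label{ex:creation}
Let $0<t_1<t_2<\cdots$ tend to $+\infty$, and let $m_j\ge0$. Put $x_0:=0$ and
\[
x_k(t):=\frac14\sum_{j\le k}m_j\big((t-t_j)^+\big)^2.
\]
Set $u:=0$ for $t\le t_1$, and for $t_k<t\le t_{k+1}$ set
\[
u(x,t):=\begin{cases}0,&x\le0,\\[2pt] \dot x_{j-1}(t)+\dfrac{2(x-x_{j-1}(t))}{t-t_j},&x_{j-1}(t)\le x\le x_j(t),\quad1\le j\le k,\\[6pt] \dot x_k(t),&x\ge x_k(t).\end{cases}
\]
This function is continuous, and the $j$-th interval carries the energy $m_j$. In that interval,
\[
u_t+uu_x=\frac12\sum_{i<j}m_i+\frac{2(x-x_{j-1}(t))}{(t-t_j)^2}=\frac12F.
\]
The equation also holds in the two outer regions. So $u$ is a weak solution with $\bar u=0$ and $E(t)=\sum_{t_j<t}m_j$, and $E_\infty=\sum_jm_j$ can be any element of $[0,+\infty]$. If $E_\infty$ is finite, comparing the norms of $u$ and $K$ gives
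\[
\frac2t\|u-K\|_{L^\infty}\ge E_\infty-E(t),\qquad\|u_x-K_x\|_{L^2}\ge\sqrt{E_\infty}-\sqrt{E(t)}.
\]
With $m_j=2^{-j}$ and rapidly increasing $t_j$, the right hand sides tend to zero as slowly as we wish.
\end{example}

\begin{example}[Sharpness of the rates]\label{ex:zigzag}
Fix $0\le\theta<1$, and consider the disjoint intervals $J_k:=[2^{k(1+\theta)},2\cdot2^{k(1+\theta)})$, $k\ge1$. Divide $J_k$ into an even number of equal pieces of length at most $1$. Let $\bar u$ be the continuous function that vanishes outside the interiors of the $J_k$ and has slopes $2^{1-k}$ and $-2^{1-k}$ alternately on the pieces of $J_k$. Then $|\bar u|\le1$. The measure $\bar\mu:=\bar u_x^2\di x$ has $\bar\mu(J_k)=4\cdot2^{k(\theta-1)}$, so \eqref{eq:tail} holds.

For the conservative solution, $\mu_s(t)(\R)=\frac4{t^2}|\{\bar u_x=-2/t\}|$ by \cite[Remark 2.3(iii)]{GLW1}. Hence
\[
\mu_s(t)(\R)=2t^{\theta-1}\qquad\text{for }t=2^k,\ k\ge1.
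\]

For the dissipative solution \cite{BC,Daf1}, the measure $u_x^2(\cdot,t)\di x$ is the image, under the flow of the characteristics, of the restriction of $\bar\mu$ to $\{\bar u_x>-2/t\}$. These sets decrease with $t$, so \eqref{eq:LEI} holds. For $t\ge1$,
\[
E(t)-E_\infty=\sum_{2^k>t}2\cdot2^{k(\theta-1)}\ge t^{\theta-1}.
\]
By the lower bound in \eqref{eq:errors}, $\Lambda(t)\ge\frac12\int_1^ts^{\theta-1}\di s-1$. Thus the rates $t^\theta$ and $\log t$ in Theorem~\ref{thm:main2}(ii) are attained.
\end{example}

\end{document}
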